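\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\bk}{\bm{k}}
\newcommand{\be}{\bm{e}}
\DeclareMathOperator{\sech}{sech}

\title{A short proof of the $z$-score overlap theorem\\ for low-degree testing in the Morris class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

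\begin{abstract}
Kunisky (2020) showed that, for a random signal observed through a natural exponential family with quadratic variance function, the norm of the low-degree likelihood ratio is controlled by a scalar called the $z$-score overlap.
His proof rests on Morris' theory of the orthogonal polynomials of these families.
We give a short, self-contained proof that uses neither orthogonal polynomials nor the classification of the families.
We send each polynomial test statistic to its expectation, viewed as a function of the signal.
Multiplication by an observation then becomes a first-order differential operator, whose symmetry forces this map to be an isometry.
We draw three consequences.
\begin{enumerate}
\item The overlap theorem follows by Cauchy--Schwarz and a comparison of coefficients. We prove it for all families and all degrees, including infinite degree.
\item Channel monotonicity holds between models whose $z$-scores have the same law.
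\item The lower bound for polynomials of bounded entrywise degree in the hyperbolic secant spiked matrix model follows by reading off the Taylor coefficients of $\arctan$.
\end{enumerate}
\end{abstract}

\section{Introduction}

The low-degree method predicts the computational cost of a hypothesis testing problem by asking how well polynomials of a given degree separate the two hypotheses \cite{HS17,Hop18,KWB19,Wei25}.
It is easiest to apply when the answer depends on the signal only through the inner product of two independent copies.
Such a formula holds for additive Gaussian noise \cite{KWB19}, and a corresponding bound holds for Bernoulli observations \cite[Appendix~B]{BBKMW21}.
The main theorem of \cite{Kun20} extends both to the Morris class of exponential families.

The proof in \cite{Kun20} expands the likelihood ratio in orthogonal polynomials.
It imports three results of Morris \cite{Mor82}: a Rodrigues formula that gives these polynomials and their norms, a formula for their expectations under other members of the family, and the classification of the families.
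We know of no other proof of the full theorem.
Later work covers more general noise but proves different statements, about coordinate degree \cite{Kun24} or about comparisons up to constant factors for signals with two-valued entries \cite{CPR26}.

Our aim is to show that one differentiation under the integral sign can replace the expansion and all three of Morris' results.
The proof for finite degree occupies Sections~\ref{sec:isometry} and~\ref{sec:finite} and relies on no cited result.

\subsection{Exponential families with quadratic variance}

Let $\rho_0$ be a probability measure on $\RR$ other than a point mass, and let $\psi(\theta) = \log \int e^{\theta y}\, d\rho_0(y)$.
Suppose that the interior $\Theta$ of $\{\psi < \infty\}$ is non-empty.
The measures $d\rho_\theta(y) = e^{\theta y - \psi(\theta)}\, d\rho_0(y)$ for $\theta \in \Theta$ form a \emph{natural exponential family (NEF)}.
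Since $\rho_\theta$ has mean $\psi'(\theta)$ and variance $\psi''(\theta) > 0$, we may index the family by its mean $\mu$, which ranges over an open interval $\Omega$.
Write $\widetilde{\rho}_\mu$ for the member with mean $\mu$, and $V(\mu)$ for its variance.

\begin{definition}
An NEF has \emph{quadratic variance function} (is an \emph{NEF-QVF}) if $V(\mu) = v_0 + v_1 \mu + v_2 \mu^2$. We abbreviate $v = v_2$.
\end{definition}

\noindent
These families make up the \emph{Morris class}.
Examples are the Gaussian and Poisson families ($v = 0$), the binomial families with $m$ trials ($v = -1/m$), and the gamma, negative binomial, and generalized hyperbolic secant families ($v > 0$).

\begin{definition}[Kin-spiked model \cite{Kun20}]
Fix an NEF-QVF, null means $\mu_1, \dots, \mu_N \in \Omega$, and a prior $\mathcal{P}$ on $\Omega^N$.
\begin{itemize}
\item Under $\QQ$, the observations $y_i \sim \widetilde{\rho}_{\mu_i}$ are independent.
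\item Under $\PP$, a signal $\bx \sim \mathcal{P}$ is drawn, and given $\bx$ the observations $y_i \sim \widetilde{\rho}_{x_i}$ are independent.
\end{itemize}
\end{definition}

\noindent
In applications these data depend on a size parameter $n$. The overlap theorem holds for each $n$ separately, so we omit $n$ from its notation.

\subsection{The low-degree likelihood ratio}

Let $L = d\PP/d\QQ$, and let $\|\cdot\|$ be the norm of $L^2(\QQ)$.
The \emph{low-degree likelihood ratio} $L^{\leq D}$ is the orthogonal projection of $L$ to the polynomials of degree at most $D$.
Since $\EE_{\PP}\, p = \EE_{\QQ}[Lp]$, its norm is
\begin{equation}
\label{eq:variational}
\|L^{\leq D}\| = \sup \left\{ \EE_{\PP}\, p(\by) \; : \; p \in \RR[\by]_{\leq D}, \ \EE_{\QQ}\, p(\by)^2 \leq 1 \right\}.
\end{equation}
Boundedness of this quantity as $n \to \infty$ is taken as evidence that testing is hard.

The projection presupposes $L \in L^2(\QQ)$. In that case the prior has all moments, since by Jensen's inequality and Cauchy--Schwarz
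\begin{equation}
\label{eq:moments}
\EE\, x_i^{2d} \leq \EE_{\PP}\, y_i^{2d} \leq \|L\| \cdot \|y_i^{2d}\|.
\end{equation}
We need less. For finite $D$ we take \eqref{eq:variational} as the definition of $\|L^{\leq D}\|$ and assume only that the prior has finite moments of order $D$.
For $D = \infty$ we set $L^{\leq \infty} = L$, allow $\|L\| = \infty$, and assume nothing about the prior.

\section{Main results}

\subsection{The $z$-score overlap theorem}

The \emph{$z$-score vector} $\bZ$ of the signal and the \emph{$z$-score overlap} $r$ are
\[
Z_i = \frac{x_i - \mu_i}{\sqrt{V(\mu_i)}}, \qquad r = \langle \bZ^1, \bZ^2 \rangle,
\]
where $\bZ^1$ and $\bZ^2$ are independent copies of $\bZ$.
We will see along the way that either $v \geq 0$ or $v = -1/m$ for a positive integer $m$.

\begin{definition}
Let $f(t; 0) = e^t$ and $f(t; -1/m) = (1 + t/m)^m$.
For $v > 0$, let $f(t; v) = (1 - vt)^{-1/v}$ if $t < 1/v$, and $f(t; v) = \infty$ otherwise.
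Let $f^{\leq \infty} = f$, and for finite $D$ let $f^{\leq D}$ be the Taylor polynomial of $f$ at $t = 0$. By the binomial series,
\[
f^{\leq D}(t; v) = \sum_{d = 0}^D \frac{a_d}{d!}\, t^d, \qquad \text{where } a_d = \prod_{j = 0}^{d - 1} (1 + vj).
\]
\end{definition}

\begin{theorem}[{\cite[Section~2.1]{Kun20}}]
\label{thm:main}
In any kin-spiked model and for any $D \in \NN \cup \{\infty\}$,
\begin{align*}
\EE f^{\leq D}(r; 0) &\leq \|L^{\leq D}\|^2 \leq \EE f^{\leq D}(r; v) && \text{if } v \geq 0, \\
\EE f^{\leq D}(r; v) &\leq \|L^{\leq D}\|^2 \leq \EE f^{\leq D}(r; 0) && \text{if } v < 0.
\end{align*}
In particular, $\|L^{\leq D}\|^2 = \EE f^{\leq D}(r; 0)$ if $v = 0$.
\end{theorem}

\noindent
The lower bound for $v > 0$ is not stated in \cite{Kun20}, though it also follows from the formulas there.

Our proof moves the optimization \eqref{eq:variational} from polynomials of the observations to polynomials of the signal, by the map $p \mapsto \EE[p(\by) \mid \bZ = \bz]$.
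The objective depends only on the image of $p$. Lemma~\ref{lem:isometry} shows that the constraint does too, and that it becomes diagonal in the monomial basis.

The ingredients have a long history.
The recursion \eqref{eq:intertwine} is the classical way to compute moments in an exponential family \cite{IM78,Mor82}.
The content of Lemma~\ref{lem:isometry} is equivalent to Theorem~4 and Corollary~1 of \cite{Mor82}, and is closely related to the Bhattacharyya bounds in \cite{Mor83}.
Treating the expectation map as an isometry is standard in minimum variance estimation (see \cite{JSH12}), and for Gaussian noise this map is the Segal--Bargmann transform \cite{Bar61}.
Analogous transforms for other Morris families are built from their orthogonal polynomials in \cite{AKK03,KL25}.
Symmetrizing a three-term recursion is the idea behind Favard's theorem \cite{Fav35}.
Our contribution is to obtain the isometry directly from the recursion and to apply it to \eqref{eq:variational}.
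The exact formula \eqref{eq:exact} that results, and the final comparison of coefficients, are as in \cite{Kun20}.

\subsection{Channel monotonicity}

The same proof compares different families.

\begin{corollary}
\label{cor:monotone}
Suppose that $\bZ$ has the same law in two kin-spiked models, whose variance functions have quadratic coefficients $v^{(1)} \leq v^{(2)}$.
Then their likelihood ratios satisfy $\|(L^{(1)})^{\leq D}\| \leq \|(L^{(2)})^{\leq D}\|$ for every $D \in \NN \cup \{\infty\}$.
\end{corollary}

\begin{remark}
Section~2.2 of \cite{Kun20} (arXiv version of November 2020) assumes instead that the null means and the priors agree, but the proof given there uses agreement of the $z$-scores.
The distinction matters.
With $N = D = 1$, $\mu_1 = 0$, and $x_1 = 1$, the Gaussian families of variances $1$ and $4$ both have $v = 0$, yet give $\|L^{\leq 1}\|^2 = 2$ and $5/4$.
\end{remark}

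\subsection{Hyperbolic secant spiked matrix model}

Let $\rho$ have density $w(y) = \frac{1}{2}\sech(\pi y/2)$.
Under $\QQ_n$, the observations $(Y_{ij})_{1 \leq i < j \leq n}$ are i.i.d.\ with law $\rho$.
Under $\PP_n$, we add $\lambda x_i x_j/\sqrt{n}$ to each $Y_{ij}$, for an independent uniform $\bx \in \{\pm 1\}^n$.
The detection threshold in this model is $\lambda_* = 2\sqrt{2}/\pi$ \cite{PWBM18}.
Our isometry also shortens the proof in \cite{Kun20} that polynomials of bounded degree in each entry miss this threshold.

\begin{theorem}[{cf.\ \cite[Section~2.3]{Kun20}}]
\label{thm:sech}
Fix an integer $D \geq 1$, and let $I_D = \sum_{k \leq D,\ k \text{ odd}} k^{-2}$.
Let $M_n$ be the supremum of $\EE_{\PP_n} p$ over polynomials $p$ that have degree at most $D$ in each $Y_{ij}$ and satisfy $\EE_{\QQ_n} p^2 \leq 1$.
If $\lambda^2 I_D < 1$, then $M_n$ is bounded as $n \to \infty$.
In particular, this holds for $0 < \lambda < \lambda_* + \frac{1}{20D}$.
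\end{theorem}

\section{Low-degree analysis through the expectation map}

For $\bk \in \NN^N$, write $|\bk| = \sum_i k_i$, $\bk! = \prod_i k_i!$, $\bz^{\bk} = \prod_i z_i^{k_i}$, and $a_{\bk} = \prod_i a_{k_i}$.
Let $\be_i$ be the $i$th standard basis vector, so that
\begin{equation}
\label{eq:a-step}
a_{\bk + \be_i} = (1 + vk_i)\, a_{\bk}.
\end{equation}

\subsection{The expectation map is an isometry}
\label{sec:isometry}

Replace each $y_i$ by $(y_i - \mu_i)/\sqrt{V(\mu_i)}$, which does not change \eqref{eq:variational}.
Let $\EE_{\bz}$ denote expectation over $\by$ when the signal has $z$-score vector $\bz$, so that $\EE_{\bm 0} = \EE_{\QQ}$.
Under $\EE_{\bz}$ the coordinates are independent, and $y_i$ is drawn from an NEF with mean $z_i$ and variance $1 + b_i z_i + v z_i^2$, where $b_i = V'(\mu_i)/\sqrt{V(\mu_i)}$.
Define
\[
(Tp)(\bz) = \EE_{\bz}\, p(\by).
\]

Let $\theta_i$ be the natural parameter of the $i$th coordinate.
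Differentiating the density gives $\partial_{\theta_i} Tp = \EE_{\bz}[(y_i - z_i)\, p]$, and $dz_i/d\theta_i$ is the variance of $y_i$. Hence
\begin{equation}
\label{eq:intertwine}
T(y_i\, p) = A_i\, Tp, \qquad \text{where } A_i = z_i + (1 + b_i z_i + v z_i^2)\, \partial_{z_i}.
\end{equation}
On monomials,
\begin{equation}
\label{eq:tridiagonal}
A_i \bz^{\bk} = (1 + vk_i)\, \bz^{\bk + \be_i} + b_i k_i\, \bz^{\bk} + k_i\, \bz^{\bk - \be_i}.
\end{equation}
Let $H_D$ be the span of the $\bz^{\bk}$ with $|\bk| \leq D$ and $a_{\bk} \neq 0$. (The last condition matters only when $v < 0$.)
On $\bigcup_D H_D$, let $(\cdot, \cdot)$ be the bilinear form for which distinct monomials are orthogonal and
\[
(\bz^{\bk}, \bz^{\bk}) = \frac{\bk!}{a_{\bk}}.
\]

\begin{lemma}
\label{lem:isometry}
The map $T$ sends $\RR[\by]_{\leq D}$ onto $H_D$, and $(Tp, Tq) = \EE_{\QQ}[pq]$ for all $p, q \in \RR[\by]$.
\end{lemma}

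\begin{proof}
By \eqref{eq:a-step} and \eqref{eq:tridiagonal}, $A_i$ maps $H_d$ into $H_{d + 1}$.
Starting from $T1 = 1$ and applying \eqref{eq:intertwine} repeatedly, we find that $T\by^{\bk}$ lies in $H_{|\bk|}$ and equals $a_{\bk} \bz^{\bk}$ plus terms of lower degree.
The first claim follows by induction on $D$.

Next, $A_i$ is symmetric for $(\cdot, \cdot)$. By \eqref{eq:tridiagonal}, the only pairs of distinct basis monomials to check are $\bz^{\bk}$ and $\bz^{\bk + \be_i}$, and for these \eqref{eq:a-step} gives
\[
(A_i \bz^{\bk}, \bz^{\bk + \be_i}) = (1 + vk_i)\, \frac{(\bk + \be_i)!}{a_{\bk + \be_i}} = (k_i + 1)\, \frac{\bk!}{a_{\bk}} = (\bz^{\bk}, A_i \bz^{\bk + \be_i}).
\]
So $(T(y_i p), Tq) = (Tp, T(y_i q))$.
Moving the variables of each monomial of $p$ across one at a time,
\[
(Tp, Tq) = (1, T(pq)) = T(pq)(\bm 0) = \EE_{\QQ}[pq]. \qedhere
\]
\end{proof}

In particular, each basis monomial $\bz^{\bk}$ equals some $Tp$, so $\bk!/a_{\bk} = \EE_{\QQ}\, p^2 \geq 0$.
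Thus no $a_d$ is negative.
If $v < 0$, this forces a factor $1 + vj$ to vanish before any becomes negative, so $v = -1/m$ for a positive integer $m$.
In all cases, writing $t_{\pm} = \max(\pm t, 0)$,
\begin{equation}
\label{eq:positive-part}
a_d = \prod_{j = 0}^{d - 1} (1 + vj)_+ .
\end{equation}

\subsection{Finite degree: Proof of Theorem~\ref{thm:main}}
\label{sec:finite}

For $p$ of degree at most $D$ we have $\EE_{\PP}\, p = \EE\, (Tp)(\bZ)$.
Fubini's theorem applies here because $\EE_{\bz} |p| \leq (T(p^2)(\bz))^{1/2}$ grows at most like the $D$th power of $|\bz|$.
By \eqref{eq:variational}, Lemma~\ref{lem:isometry}, and Cauchy--Schwarz with its equality case,
\begin{equation}
\label{eq:exact}
\|L^{\leq D}\|^2 = \sup_{g \in H_D,\ (g, g) \leq 1} \big(\EE\, g(\bZ)\big)^2 = \sum_{|\bk| \leq D} a_{\bk}\, \frac{(\EE \bZ^{\bk})^2}{\bk!}.
\end{equation}
The multinomial theorem gives $\EE\, r^d/d! = \sum_{|\bk| = d} (\EE \bZ^{\bk})^2/\bk!$, so
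\begin{equation}
\label{eq:overlap}
\EE f^{\leq D}(r; 0) = \sum_{|\bk| \leq D} \frac{(\EE \bZ^{\bk})^2}{\bk!}, \qquad
\EE f^{\leq D}(r; v) = \sum_{|\bk| \leq D} a_{|\bk|}\, \frac{(\EE \bZ^{\bk})^2}{\bk!}.
\end{equation}
It remains to compare $a_{\bk}$ with $1$ and $a_{|\bk|}$.
By \eqref{eq:positive-part}, $a_{\bk}$ and $a_{|\bk|}$ are the products of $(1 + vj)_+$ over the respective lists
\[
j = 0, \dots, k_1 - 1,\ 0, \dots, k_2 - 1,\ \dots \qquad \text{and} \qquad j = 0, 1, \dots, |\bk| - 1.
\]
The first list is termwise at most the second.
So $1 \leq a_{\bk} \leq a_{|\bk|}$ if $v \geq 0$, and $a_{|\bk|} \leq a_{\bk} \leq 1$ if $v < 0$.
This proves Theorem~\ref{thm:main} for finite $D$. \qed

\subsection{Infinite degree: Proof of Theorem~\ref{thm:main}}
\label{sec:infinite}

The case $D = \infty$ follows by taking limits.
The interchanges of limits involved are left implicit in \cite{Kun20}, and we justify them here.
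Suppose first that $\bZ$ has all moments.
It suffices to show that each quantity in the theorem is the limit in $[0, \infty]$ of its truncations.

\emph{The likelihood ratio.}
Let $S = \lim_D \|L^{\leq D}\|$, so that $S \leq \|L\|$. We may assume $S < \infty$.
The Riesz representation theorem then gives $h \in L^2(\QQ)$ with $\|h\| = S$ and $\EE_{\PP}\, p = \EE_{\QQ}[hp]$ for all polynomials $p$.
Thus $\PP + h_- \QQ$ and $h_+ \QQ$ have the same moments.
By Cauchy--Schwarz, the Laplace transform of $h_+ \QQ$ is finite near the origin, and a finite measure on $\RR^N$ with this property is determined by its moments.
Hence $L = h$ and $\|L\| = S$.

\emph{The overlap.}
For $v < 0$, $f(\cdot\,; v)$ is a polynomial and there is nothing to prove.
For the exponential, recall that $\EE\, r^d \geq 0$ for all $d$. We claim that, for $s \geq 0$,
\begin{equation}
\label{eq:exp-series}
\EE\, e^{sr} = \sum_{d \geq 0} \frac{s^d}{d!}\, \EE\, r^d.
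\end{equation}
If $\EE\, e^{s|r|} < \infty$, this is Fubini's theorem.
Otherwise both sides are infinite.
Indeed, the right side is at least $\EE \cosh(sr) = \infty$.
Also $\EE\, r_-^d \leq \EE\, r_+^d$ for odd $d$, and summing over these $d$ gives $\EE\, e^{sr} \geq 2\, \EE \sinh(sr_+) \geq \EE \sinh(s|r|) = \infty$.

For $v > 0$, let $G$ have the gamma law with shape $1/v$ and scale $v$.
Then $\EE\, G^d = a_d$, and $\EE\, e^{Gt} = f(t; v)$ for every real $t$.
Averaging \eqref{eq:exp-series} over $s = G$ by Tonelli's theorem gives $\EE f(r; v) = \sum_d a_d\, \EE\, r^d/d!$, as required.

\emph{Priors lacking a moment.}
Finally, suppose $\EE |Z_i|^d = \infty$ for some $i$ and $d$.
Then $\Omega$ is unbounded and $V > 0$ on $\Omega$, so $v \geq 0$. By \eqref{eq:moments}, $\|L\| = \infty$.
Choose a closed orthant $O$ with $\EE[|Z_i|^d;\, \bZ \in O] = \infty$.
Since $r \geq |Z_i^1 Z_i^2|$ when $\bZ^1, \bZ^2 \in O$, we get $\EE\, r_+^d = \infty$.
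Hence $\EE f(r; v) \geq \EE\, e^r = \infty$, and all three quantities in the theorem are infinite. \qed

\section{Applications}

\subsection{Channel monotonicity: Proof of Corollary~\ref{cor:monotone}}

In \eqref{eq:exact}, the moments $\EE \bZ^{\bk}$ are the same for the two models, and $a_{\bk}$ is non-decreasing in $v$ by \eqref{eq:positive-part}.
This settles finite $D$.
For $D = \infty$, Section~\ref{sec:infinite} shows that either both norms are limits of their truncations or both are infinite. \qed

\subsection{Hyperbolic secant spiked matrix model: Proof of Theorem~\ref{thm:sech}}

\emph{Step 1: One entry.}
We have $\int e^{\theta y} w(y)\, dy = 1/\cos\theta$ for $|\theta| < \pi/2$.
So the NEF generated by $\rho$ has mean $z = \tan\theta$ and variance $1 + z^2$.
Thus $v = 1$ and $a_k = k!$, and the monomials $z^k$ are orthonormal for $(\cdot, \cdot)$.
By Lemma~\ref{lem:isometry} with $N = 1$, the polynomials $q_k = T^{-1} z^k$ for $0 \leq k \leq D$ form an orthonormal basis of $\RR[y]_{\leq D}$ in $L^2(\rho)$.
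Since $\rho$ is symmetric, $T$ commutes with reflection, so $q_k$ has the parity of $k$.
The same is then true of the polynomial
\[
\tau_k(s) = \EE_{y \sim \rho}\, q_k(y + s).
\]
Also $\tau_0 = 1$, and $\tau_k(0) = 0$ for $k \geq 1$.

Let $\varphi = -w'/w = \frac{\pi}{2}\tanh(\frac{\pi}{2} y)$, a bounded function. Integration by parts gives
\[
\tau_k'(0) = \EE_\rho[q_k \varphi], \qquad (T\varphi)(z) = -\cos\theta \int e^{\theta y} w'(y)\, dy = \theta = \arctan z.
\]
The identity \eqref{eq:intertwine} holds for all functions of polynomial growth.
The form $(\cdot, \cdot)$ extends to pair a polynomial with the Taylor series of a smooth function, and the operator in \eqref{eq:intertwine} remains symmetric because each pairing involves finitely many coefficients.
The last step of the proof of Lemma~\ref{lem:isometry} therefore gives $\EE_\rho[q_k \varphi] = (z^k, \arctan z)$.
So $\tau_k'(0) = \pm 1/k$ for odd $k$.
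With $s = \lambda/\sqrt{n}$, it follows that
\[
\alpha := \sum_{k \leq D,\ k \text{ odd}} \tau_k(s)^2 = \frac{\lambda^2 I_D}{n} + O(n^{-2}), \qquad
\beta := \sum_{2 \leq k \leq D,\ k \text{ even}} \tau_k(s)^2 = O(n^{-2}).
\]

\emph{Step 2: The matrix.}
Here we follow the two-replica calculation of \cite{Kun20}.
The products $\prod_{i < j} q_{k_{ij}}(Y_{ij})$ with all $k_{ij} \leq D$ are an orthonormal basis of the admissible polynomials.
By parity, such a product has mean $\EE_{\bx} \prod_{i < j} \tau_{k_{ij}}(s) (x_i x_j)^{k_{ij}}$ under $\PP_n$, and $M_n^2$ is the sum of the squares of these means.
Let $\bm\sigma$ be the entrywise product of two independent copies of $\bx$, which is again uniform in $\{\pm 1\}^n$, and let $\xi$ be a standard Gaussian.
For large $n$ we have $n\alpha < 1$, and so
\begin{align*}
M_n^2 = \EE \prod_{i < j} (1 + \beta + \alpha \sigma_i \sigma_j)
&\leq e^{n^2 \beta}\, \EE \exp\Big(\frac{\alpha}{2} \Big(\sum_i \sigma_i\Big)^2\Big) \\
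&= e^{n^2 \beta}\, \EE \cosh(\sqrt{\alpha}\, \xi)^n
\leq \frac{e^{n^2 \beta}}{\sqrt{1 - n\alpha}},
\end{align*}
using $1 + t \leq e^t$ and $\cosh t \leq e^{t^2/2}$.
This is bounded, since $n\alpha \to \lambda^2 I_D < 1$.

\emph{Step 3: The threshold.}
Since $\sum_{k \text{ odd}} k^{-2} = \pi^2/8 = \lambda_*^{-2}$, we have $\lambda_*^{-2} - I_D \geq \frac{1}{2}\int_{D + 2}^\infty t^{-2}\, dt \geq \frac{1}{6D}$.
As $\lambda_*^3 > 0.72$,
\[
I_D^{-1/2} \geq \lambda_* \Big(1 - \frac{\lambda_*^2}{6D}\Big)^{-1/2} \geq \lambda_* + \frac{\lambda_*^3}{12D} > \lambda_* + \frac{1}{20D},
\]
which gives the last claim. \qed

\end{document}
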